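\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Po}{{\cal P}}
\newcommand{\F}{{\cal F}}
\newcommand{\CC}{{\cal C}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\0}{{\bf 0}}
\newcommand{\qed}{\hfill\rule[-1mm]{3mm}{3mm}\medskip}

\begin{document}

\title{\bf Local limit theorems and sharp large deviations for
monolayer ballistic deposition in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In monolayer ballistic deposition, falling balls roll over those already
on a $d$-dimensional substrate, and are kept only if they get down to it.
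For $d=2$, Penrose proved a law of large numbers and a central limit theorem
for the number of balls at jamming. We show for every $d$ that the cumulant
generating function of this number, per unit volume, converges in a complex
neighbourhood of the origin, exponentially fast on a torus. We deduce a local
central limit theorem, the optimal rate of normal approximation, and exact
asymptotics for large deviation probabilities on the torus at all densities
near the jamming density. The results also hold for random sequential
adsorption of balls at saturation.
\end{abstract}

\section{Introduction and statement of results}

Two standard models for the irreversible growth of a layer of particles on a
surface are {\em random sequential adsorption} (RSA) and monolayer
{\em ballistic deposition} (BD); see the surveys \cite{E,Talbot}. In both,
balls of radius $\rho$ in $\R^{d+1}$ are dropped one at a time above uniformly
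random points of a $d$-dimensional substrate. In RSA, a ball which strikes an
earlier one is lost. In BD \cite{JM} it rolls downhill over the earlier balls
by the steepest route, and is lost only if it comes to rest above the
substrate. With {\em infinite input}, balls are dropped until no more can be
adsorbed. The basic random quantity is the number of balls in this jammed state.

Penrose \cite{Pbd} proved a law of large numbers (LLN) and central limit
theorems (CLTs) for this number in BD with $d=2$, noting that $d=1$ is easier.
For RSA in any dimension the LLN is in \cite{Plln}. The CLT is due to Schreiber,
Penrose and Yukich \cite{SPY}, with error $O(n^{-1/2}(\log n)^{3d})$ in a cube
of volume $n$. They suggested that their method should extend to BD, but did
not pursue this. Duerinckx and Gloria \cite{DG} treated RSA on a torus and
removed the logarithm. For recent general Berry--Esseen bounds under
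localization hypotheses, see \cite{TY}.

Finer results are available for packing with {\em finite} input, where the
process is stopped at a fixed time \cite{PY,Psurv}. These include a local CLT
\cite{PP}, and large and moderate deviation principles on the logarithmic
scale \cite{SY,BESY}. Cumulant bounds for general stabilizing functionals
control the relative error in the CLT, but only over part of the moderate
deviation range \cite{ERS}. At jamming, generating functions have been studied
for RSA on the one-dimensional lattice \cite{Kr}. We know of no CLT for BD at
jamming when $d\ge3$, and of no local limit theorem or sharp large deviation
estimate at jamming for either model when $d\ge2$. This paper provides these
results.

We treat the two models together. Identify an adsorbed ball with its point of
contact with the substrate. A {\em packing} is a set $\eta\subset\R^d$ whose
points are at mutual distances at least $2\rho$, and $x$ is {\em available}
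if $\dist(x,\eta)\ge2\rho$. Let $D(x;r)$ be the closed Euclidean ball of
radius $r$ about $x$. A {\em rule} is a measurable map $\Psi$, commuting with
translations, which assigns to an arrival point $x$ and a packing $\eta$ either
a final position $\Psi(x,\eta)\in\R^d$ (then $\eta$ {\em accepts} $x$) or a
symbol $\dagger$ meaning rejection. We call the rule {\em regular} if the
following hold for some integer $r\ge2\rho$.
\begin{enumerate}
\item[(R1)] $\Psi(x,\eta)$ depends on $\eta$ only through $\eta\cap D(x;r)$,
and is either $\dagger$ or an available point of $D(x;r)$.
\item[(R2)] If $\dist(x,\eta)>2\rho$, then $\Psi(x,\eta)=x$.
\item[(R3)] If some packing containing $\eta$ accepts $x$, then the points of
$D(x;r)$ accepted by $\eta$ form a set of positive volume.
\end{enumerate}
The RSA rule, which accepts $x$ only when $\dist(x,\eta)>2\rho$, is clearly
regular. We show in Section \ref{secgeo} that the BD rule is regular in every
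dimension.

For $z\in\Z^d$ put $Q_z=z+(-1,0]^d$. For $A\subset\Z^d$ put
$\tA=\bigcup_{z\in A}Q_z$, and let $\partial A$ be the set of sites outside $A$
with a nearest neighbour in $A$. Let $A$ be finite and non-empty, with $n=|A|$
elements. Throughout, $N$ denotes any one of the following variables.
\begin{enumerate}
\item[(T)] The final number of balls on the torus obtained by identifying
opposite faces of $\tA$. Here $A$ is a lattice rectangle, and $\ell(A)$ denotes
the shortest side of $\tA$.
\item[(W)] The final number of balls in the window $\tA$, when deposition
takes place on all of $\R^d$ (the construction is recalled in
Section \ref{secstab}).
\item[(F)] For RSA only, the final number of balls when arrivals are confined
to $\tA$ (the free boundary condition of \cite{SPY}).
\end{enumerate}

Our first result describes the moment generating function of $N$.

\begin{theo}
\label{th1}
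Let $d\ge1$ and $\rho>0$, and consider BD, RSA or any other regular rule.
There are positive constants $\delta,c_1,C,\ell_0$ and a bounded analytic
function $\Lambda$ on $\{\theta\in\mathbb{C}:|\theta|<\delta\}$, with
$$
\mu:=\Lambda'(0)>0,\qquad \sigma^2:=\Lambda''(0)>0,
$$
such that the following holds. In case {\rm (T)} assume $\ell(A)\ge\ell_0$ and
put $\beta(A)=e^{-c_1\ell(A)}$. In cases {\rm (W)} and {\rm (F)} put
$\beta(A)=|\partial A|/|A|$. Then for $|\theta|<\delta$,
\begin{equation}
\E e^{\theta N}=e^{n\Lambda_A(\theta)},\qquad
|\Lambda_A(\theta)-\Lambda(\theta)|\le C\beta(A),
\label{main}
\end{equation}
where $\Lambda_A$ is analytic and $\Lambda_A(0)=0$.
\end{theo}

By Cauchy's inequalities, the cumulants $\kappa_j(N)$ satisfy
\begin{equation}
|n^{-1}\kappa_j(N)-\Lambda^{(j)}(0)|\le C\,j!\,\delta^{-j}\beta(A),
\qquad j\ge1.
\label{cumul}
\end{equation}
In particular $N/n\to\mu$ in $L^2$ as $\beta(A)\to0$, and hence in every $L^p$,
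$p<\infty$, since $N/n$ is bounded. The function $\Lambda$ is the same in all
three cases, so the limiting variances $\sigma_1^2$ and $\sigma_2^2$ of
\cite{Pbd}, for the torus and the window, are equal.

The next theorem gives the probability of each individual value of $N$, out to
deviations proportional to the volume. For $x$ near $\mu$, let
$J(x)=\theta x-\Lambda(\theta)$, where $\theta$ is the real solution near $0$
of $\Lambda'(\theta)=x$. Then $J$ is analytic and strictly convex, with
$J(\mu)=J'(\mu)=0$ and $J''(\mu)=\sigma^{-2}$.

\begin{theo}
\label{th2}
For any regular rule there are positive constants $a,\beta_0,C$ such that, if
$\beta(A)\le\beta_0$ and $k$ is an integer with $|k/n-\mu|\le a$, then
$$
P[N=k]=\sqrt{\frac{J''(k/n)}{2\pi n}}\;e^{-nJ(k/n)+R},
\qquad |R|\le C\left(n^{-1}+n\beta(A)\right).
$$
\end{theo}

On a cubic torus, or more generally when $\ell(A)\ge(2/c_1)\log n$, this
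determines $P[N=k]$ up to a factor $1+O(1/n)$, even where the probability is
exponentially small in $n$. In cases (W) and (F), the remainder $R$ is at most
of the order of the boundary. The boundary term disappears from the Gaussian
approximation if we use the true mean and variance. Put $s^2=\Var N$ and
$y_k=(k-\E N)/s$, and let $\Phi$ be the standard normal distribution function.

\begin{theo}
\label{th3}
The constants in Theorem \ref{th2} can be chosen so that, for the same $A$
and $k$,
\begin{equation}
P[N=k]=\frac{1}{s\sqrt{2\pi}}\,e^{-y_k^2/2+R'},\qquad
|R'|\le C\,\frac{1+|y_k|^3}{\sqrt n}.
\label{llt}
\end{equation}
Moreover,
\begin{equation}
\sum_{k\in\Z}\left|P[N=k]-\frac{e^{-y_k^2/2}}{s\sqrt{2\pi}}\right|
\le\frac{C}{\sqrt n},
\label{tv}
\end{equation}
and
\begin{equation}
\frac{1}{C\sqrt n}\le\sup_{t\in\R}\big|P[N-\E N\le ts]-\Phi(t)\big|
\le\frac{C}{\sqrt n}.
\label{be}
\end{equation}
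\end{theo}

Since $\beta(A)\to0$ along any sequence of rectangles tending to $\Z^d$, these
theorems contain the LLN and both CLTs of \cite{Pbd}. Also, (\ref{llt}) gives
Gaussian moderate deviations over the whole range $1\ll|y_k|\ll\sqrt n$. For
RSA we do not claim as new the upper bound in (\ref{be}) or the cases $j=1,2$
of (\ref{cumul}); see \cite{SPY,DG}. Our constants are not explicit, and we say
nothing about densities far from $\mu$.

The argument in \cite{Pbd} rests on a planar lemma, by which every available
point can be blocked by arrivals from a region whose area is bounded below.
That lemma is false for $d=3$ (see the remark after Lemma \ref{lembasin}).
Unlike RSA, moreover, the BD rule has no evident monotonicity, since a new ball
may deflect later arrivals towards a hole. Section \ref{secstab} shows that the
purely qualitative condition (R3) is enough for exponential stabilization, by a
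pigeonhole argument over a fixed number of widely separated time scales.

We then use a cluster expansion to prove Theorem \ref{th1}. The idea of
expanding a generating function over the dependency clusters of a graphical
construction is taken from Ott's work on the Ising model \cite{Ott}; see also
\cite{DL}. For the local theorems we isolate a binomial component of $N$, as
Penrose and Peres \cite{PP} did for finite input. At jamming this requires two
locally jammed configurations whose sizes differ by exactly one, and we
construct these in every dimension.

\section{Geometric preliminaries}
\label{secgeo}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and
inner product. Distances between {\em sites} of $\Z^d$ are always measured in
the maximum norm. Let $B(z;k)$ be the set of sites within distance $k$ of $z$,
and $\tB(z;k)$ the union of the corresponding unit cubes. The letters $c,C$
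denote positive constants which depend only on $d$, $\rho$ and the rule, and
may change from line to line. In this section only, we choose the unit of
length so that $2\rho=1$.

We first make the rolling mechanism precise. Given a non-empty packing $\eta$,
let $f(x)=\dist(x,\eta)$, let $\eta_x$ be the set of points of $\eta$ nearest
to $x$, and let $\pi(x)$ be the point of the convex hull $\conv(\eta_x)$
nearest to $x$. If $f(x)\le1$, a ball lowered above $x$ is held at height
$(1-f(x)^2)^{1/2}$ over the substrate. So steepest descent of the ball is
steepest ascent of $f$, a flow familiar in computational geometry \cite{GJ,Li}.

The function
$$
g(x)=\tfrac12\big(\|x\|^2-f(x)^2\big)
=\max_{p\in\eta}\big(\langle x,p\rangle-\tfrac12\|p\|^2\big)
$$
is finite and convex, with subdifferential $\partial g(x)=\conv(\eta_x)$. For
any finite convex $g$, the inclusion $\dot x\in x-\partial g(x)$ has a unique
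locally Lipschitz solution $(x(t),t\ge0)$ from each starting point
(\cite{Br}, Chapter III). Consider a time at which $x(t)$ and $g(x(t))$ are
both differentiable. For each $p\in\eta_x$, the function
$g(x(\cdot))-\langle x(\cdot),p\rangle$ is minimal at that time, so
$\langle\dot x,p\rangle=\frac{d}{dt}g(x(t))$. Thus $\dot x$ is orthogonal to the
affine hull of $\eta_x$. It follows that for almost all $t$,
\begin{equation}
\dot x=x-\pi(x),\qquad
\frac{d}{dt}\,\frac{f(x)^2}{2}=\|x-\pi(x)\|\,\|\dot x\|.
\label{flow}
\end{equation}
This is steepest ascent, because the derivative of $f^2/2$ in a unit direction
$e$ is $\min_{p\in\eta_x}\langle x-p,e\rangle\le\|x-\pi(x)\|$.

Let $\tau=\inf\{t\ge0:f(x(t))\ge1\}$. The {\em BD rule} adsorbs a ball arriving
at $x(0)$ at the position $x(\tau)$ if $\tau<\infty$, and rejects it otherwise.
The empty packing accepts every arrival without displacement.

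\begin{lemm}
\label{lemroll}
There is a constant $r_0=r_0(d)$ such that $\|x(t)-x(0)\|\le r_0$ for every
packing, every starting point and every finite $t\le\tau$.
\end{lemm}
{\em Proof.} For a convex combination $q=\sum\lambda_pp$ of the points of
$\eta_x$, we have $\|x-q\|^2=f(x)^2-\sum\lambda_p\|p-q\|^2$. The last sum does
not involve $x$, so $\pi(x)$ is determined by the set $\eta_x$.

Suppose that, before time $\tau$, the path runs from a point $y$ until it first
reaches distance $1$ from $y$. Along this stretch $\eta_x\subset D(y;2)$. As
$\eta$ is a packing, $\pi(x)$ takes values in a set $\Pi$ of at most $K=K(d)$
points. Put $h(u)=\min_{q\in\Pi}\big|u-\|q-y\|\big|$, so that
$\|x-\pi(x)\|\ge h(\|x-y\|)$. The set on which $h<1/(4K)$ has length at most
$1/2$. By (\ref{flow}), the increase of $f^2/2$ along the stretch is at least
$\int_0^1h(u)\,du\ge1/(8K)$. Since $f^2/2$ is non-decreasing and at most $1/2$
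before time $\tau$, there are at most $4K$ consecutive such stretches. Take
$r_0=4K+1$. \qed

We shall use the following observation twice. If $f(y)=1$ and $e$ is a unit
vector, then
\begin{equation}
\langle e,y-p\rangle\ge0\ \mbox{ for all }p\in\eta_y
\quad\Longrightarrow\quad f(y+ue)>1\ \mbox{ for small }u>0.
\label{escape}
\end{equation}
Indeed $\|y+ue-p\|^2\ge1+u^2$ for $p\in\eta_y$, and the other points of $\eta$
remain at distance greater than $1$.

\begin{lemm}
\label{lembasin}
Under the BD rule, every neighbourhood of an available point contains a
non-empty open set of accepted points.
\end{lemm}
{\em Proof.} Let the available point be $\0$. All points of the open set
$\{f>1\}$ are accepted, so we may assume that $\0$ is not in its closure. Then
$f(\0)=1$, and by (\ref{escape}) and compactness there is $b>0$ such that
$\max_{p\in\eta_\0}\langle e,p\rangle\ge b$ for every unit vector $e$. For $x$
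near $\0$, the set $\eta_x$ consists of those $p\in\eta_\0$ which maximize
$\langle x,p\rangle$, so $\langle x,\pi(x)\rangle\ge b\|x\|$. By (\ref{flow}),
in a small punctured ball about $\0$,
$$
\frac{d}{dt}\|x\|\le\|x\|-b\le-b/2 .
$$
Every path starting in that ball reaches $\0$ in finite time, and so has
$\tau<\infty$. \qed

It follows that BD is regular, with any $r\ge r_0+2$ in the present units.
By Lemma \ref{lemroll} and uniqueness, the path up to time $\tau$ is determined
by $\eta\cap D(x;r)$, which gives (R1). The path depends continuously on $x$
and on these finitely many points, so $\Psi$ is measurable. Condition (R2) is
immediate. If a packing containing $\eta$ adsorbs $x$ at $y$, then
$y\in D(x;r_0)$ is available for $\eta$, and Lemma \ref{lembasin} gives (R3).

\medskip
{\em Remark.} Lemma \ref{lembasin} cannot be made uniform when $d=3$. The
following example is not used later. Take $h>0$ small and $b=(1-h^2)^{1/2}$.
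Let $\eta$ consist of the two points $(0,0,\pm(1+h))$ and the four points
$(\pm b,0,h)$, $(0,\pm b,-h)$. The latter span a tetrahedron $\Sigma$ of volume
$O(h)$, whose interior contains the available point $\0$. Suppose $x$ is
available, with $0<u=\|x\|\le1$ and, by symmetry, $x_3\ge0$. Then
$$
2b|x_1|+2hx_3\le u^2,\qquad 2b|x_2|-2hx_3\le u^2,\qquad x_3\le u^2/2+h .
$$
Each $|x_i|$ is at most $(u^2/2+h)/b$, whence $u=O(h)$. Adding the first two
inequalities shows that $x_3=u-O(u^2)$. Now the first gives $u\ge2h-O(h^2)$ and
the third gives $u\le h+O(h^2)$, a contradiction. So a new ball can block $\0$
only by being adsorbed exactly there. Distinct vertices of $\Sigma$ have
negative inner product, and the other two points of $\eta$ are at distance at
least $1$ from $\Sigma$. Hence for $x$ in an edge or face of $\Sigma$, the set
$\eta_x$ consists of vertices of that edge or face. By uniqueness, a path which
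meets the boundary of $\Sigma$ stays in it. Thus only arrivals in $\Sigma$ can
block $\0$.

\medskip
Say that a finite set $P$ {\em strictly jams} a set $D$ if the points of $P$
are at mutual distances greater than $2\rho$, and every point of $D$ is at
distance less than $2\rho$ from $P$. For compact $D$, this property survives
small perturbations of $P$.

\begin{lemm}
\label{lemswitch}
For each $R>2$ there are finite sets $P_0,P_1$, each strictly jamming
$D(\0;R)$, with $|P_1|=|P_0|+1$. They can be chosen to coincide outside a ball
$O=D(\0;u)$ with $u<2$, and to have no point on the boundary of $O$.
\end{lemm}
{\em Proof.} We build a finite set $W$ one point at a time, starting from the
empty set. Let $Z(W)$ be the set of $x\ne\0$ lying at distance exactly $1$ from
$d$ affinely independent points of $W$. Each such $d$-tuple contributes at most
two points, so $Z(W)$ is finite. Call $p$ {\em eligible} if $\dist(p,W)>1$ and
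$\|p-x\|\ne1$ for all $x\in Z(W)$.

First add eligible points of the unit sphere about $\0$, for as long as that
sphere has a point at distance more than $1$ from $W$. For $d\ge2$ this is
possible because any other unit sphere meets it in a relatively nowhere dense
set. For $d=1$ we simply add $1$ and $-1$. The procedure ends with a finite set
$W_0$ such that every unit vector $e$ has $\langle e,p\rangle\ge1/2$ for some
$p\in W_0$. For this $p$ and $0\le t\le1$ we have
$\|te-p\|^2\le t^2-t+1\le1$. Therefore
\begin{equation}
\dist(x,W_0)\le1\quad\mbox{for all }x\in D(\0;1).
\label{cage}
\end{equation}
Next add eligible points of the open ball of radius $R+1$ about $\0$, for as
long as that ball has a point at distance more than $1$ from $W$. This ends
with a finite set $W=W_0\cup W_1$, and $W_1$ lies outside $D(\0;1)$ by
(\ref{cage}).

We claim that $\dist(x,W)<1$ whenever $0<\|x\|\le R$. If not, the distance
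equals $1$. The points of $W$ nearest to $x$ do not include $d+1$ affinely
independent ones, since the last of these to be added would not have been
eligible. So they lie in a hyperplane, and one of its two unit normals
satisfies the hypothesis of (\ref{escape}). This produces points near $x$ at
distance more than $1$ from $W$, contrary to the stopping rule.

Now put
$$
P_0=(1-\eps)W_0\cup W_1,\qquad P_1=\{\0\}\cup(1+\eps)W_0\cup W_1 .
$$
For small $\eps>0$, both sets have mutual distances greater than $1$. By the
claim and compactness, both are at distance less than $1$ from every $x$ with
$1/2\le\|x\|\le R$. A point of $D(\0;1/2)$ is within $1/2$ of $P_1$, and is
within $1-\eps$ of $P_0$ by (\ref{cage}). Finally take $u=1+2\eps$, with $\eps$
so small that $W_1$ lies outside $D(\0;u)$. \qed

\section{Probabilistic preliminaries}

We need two general tools. The first is the theorem of Koteck\'y and Preiss,
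specialized to polymers which are finite sets, two of them being incompatible
when they intersect. Let $V$ be $\Z^d$ or a discrete torus. Given complex
weights $w(\gamma)$, indexed by the non-empty finite subsets $\gamma$ of $V$,
define for finite $U\subset V$
$$
\Xi(U)=\sum_{\{\gamma_1,\ldots,\gamma_k\}}w(\gamma_1)\cdots w(\gamma_k).
$$
The sum is over all families of pairwise disjoint non-empty subsets of $U$, and
the empty family contributes $1$.

\begin{lemm}
\label{lemKP}
{\rm \cite{KP}} Let $\alpha>0$, and suppose that
\begin{equation}
\sum_{\gamma\ni x}|w(\gamma)|e^{2\alpha|\gamma|}\le\alpha
\quad\mbox{for all }x\in V.
\label{KP}
\end{equation}
Then $\Xi(U)\ne0$ for all finite $U$. Take the branch of $\log\Xi(U)$ which is
continuous on the convex set of weights satisfying {\rm (\ref{KP})} and
vanishes at $w=0$, and define $\varphi$ by
$\log\Xi(U)=\sum_{U'\subset U}\varphi(U')$. Then
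\begin{equation}
\sum_{U\ni x}|\varphi(U)|e^{\alpha|U|}\le\alpha\quad\mbox{for all }x\in V.
\label{KP2}
\end{equation}
If $w$ vanishes on all sets which are not connected in the nearest-neighbour
sense, then so does $\varphi$.
\end{lemm}

In the notation of \cite{KP} we have taken $a(\gamma)=d(\gamma)=\alpha|\gamma|$
and grouped the clusters according to their union $U$. By M\"obius inversion,
$\varphi(U)$ is an analytic function of the weights of the subsets of $U$.

The second tool is a classical saddle-point estimate (compare \cite{CS}). We
include the proof, since we need uniformity.

\begin{lemm}
\label{lemsaddle}
Fix $\delta,c,C>0$. Let $Y$ be a bounded integer-valued variable with
$\E e^{\zeta Y}=e^{nG(\zeta)}$ for $|\zeta|<\delta$, where $G$ is analytic,
$G(0)=0$ and $|G|\le C$. Suppose that $\theta\in[-\delta/2,\delta/2]$, that
$k=nG'(\theta)$ is an integer, that $G''(\theta)\ge c$, and that
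\begin{equation}
|\E e^{(\theta+iu)Y}|\le2e^{-cnu^2}\,\E e^{\theta Y},\qquad -\pi\le u\le\pi.
\label{aper}
\end{equation}
Then for large $n$, with constants depending only on $\delta,c,C$,
$$
P[Y=k]=\frac{e^{nG(\theta)-\theta k}}{\sqrt{2\pi nG''(\theta)}}
\,\big(1+O(n^{-1})\big).
$$
\end{lemm}
{\em Proof.} By Fourier inversion,
$$
e^{\theta k-nG(\theta)}P[Y=k]=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{\E e^{(\theta+iu)Y}}{\E e^{\theta Y}}\,e^{-iuk}\,du .
$$
By (\ref{aper}), the range $|u|>n^{-2/5}$ contributes $O(e^{-cn^{1/5}})$. On the
remaining range, Taylor's theorem and Cauchy's inequalities show that the
integrand is
$$
e^{-nG''(\theta)u^2/2}\left(1-\tfrac{i}{6}nG'''(\theta)u^3
+O(nu^4+n^2u^6)\right).
$$
The cubic term is odd and integrates to zero. The error term contributes
$O(n^{-3/2})$, and the leading term contributes
$(2\pi nG''(\theta))^{-1/2}+O(n^{-3/2})$. \qed

\section{Proof of stabilization}
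\label{secstab}

Fix a regular rule. We use the graphical construction of \cite{Plln,Pbd}.
Arrivals are the points $(x,t)$ of a unit-rate Poisson process $\Po$ on
$\R^d\times[0,\infty)$. Such a point lies {\em over} the site $z$ if $x\in Q_z$.
Its {\em parents} are the earlier points over $B(z;2r)$. A {\em path} is a
sequence of points, each a parent of the next. The expected number of paths
which have $k$ points, end over a given site and use only times up to $t$ is at
most
\begin{equation}
\big((4r+1)^dt\big)^k/k!\,.
\label{paths}
\end{equation}
Hence, almost surely, every point has finitely many ancestors.

For $S\subset\Z^d$, the {\em $S$-process} is the deposition process fed by the
points over $S$. The {\em fate} of a point is its final position, or $\dagger$.
By (R1), the fate of a point is determined by its location and the fates of its
parents, so all fates are defined by recursion. Let $\xi^S_t$ be the packing at
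time $t$. Case (W) refers to the $\Z^d$-process and case (F) to the $A$-process.

For an integer $L\ge10r$, call $z$ {\em $(t,L)$-exposed} if some path of points
over $B(z;L)$, with times up to $t$, starts over a site outside $B(z;L-2r)$ and
ends over $B(z;3r)$. Such a path has at least $L/(4r)$ points. By
(\ref{paths}), for each fixed $t$,
\begin{equation}
P[z\mbox{ is $(t,L)$-exposed}]\le e^{-L}\quad\mbox{for all large }L.
\label{exposed}
\end{equation}
If $z$ is not $(t,L)$-exposed, then the points over $B(z;3r)$ with times up to
$t$ have all their ancestors over $B(z;L)$. For every $S$, these points then
have the same fates in the $S$-process and the $(S\cap B(z;L))$-process.

Let $H(y,S,t)$ be the set of points of $Q_y$ accepted by $\xi^S_t$. It is
determined by the fates of the points over $B(y;2r)$ up to time $t$. So if $z$
is not $(t,L)$-exposed, then
\begin{equation}
H(y,S,t)=H(y,S\cap B(z;L),t)\quad\mbox{for all $S$ and all }y\in B(z;r).
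\label{Hloc}
\end{equation}

For $t<t'$, call $z$ {\em $(t,t',L)$-stalled} if there exist $S\subset B(z;L)$
and $y\in B(z;r)$ such that $H(y,S,t)$ has positive volume but $\Po$ has no
point in $H(y,S,t)\times(t,t']$. Write $v_{y,S}$ for this volume. Conditioning
on the arrivals up to time $t$, we obtain
\begin{equation}
P[z\mbox{ is $(t,t',L)$-stalled}]\le
\sum_{y,S}\E\big[e^{-(t'-t)v_{y,S}}{\bf 1}_{\{v_{y,S}>0\}}\big]
\longrightarrow0
\label{stalled}
\end{equation}
as $t'\to\infty$ with $t$ and $L$ fixed, since the sum is finite.

We have no rate in (\ref{stalled}), and the plan is to do without one. Until a
site is jammed, each time interval in which it does not stall adds a ball
nearby. There is room for only a bounded number of balls, so a bounded number
of intervals will suffice. Each interval can be chosen after the spatial scale
needed to localize all the earlier ones.

Let $M$ be the largest number of points of a packing in $\tB(\0;2r)$, and put
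$m=M+1$ and $t_0=0$. For $j=1,\ldots,m$ in turn, choose $L_j\ge10r$ so large
that (\ref{exposed}) holds for $(t,L)=(t_{j-1},L_j)$ and
\begin{equation}
(5L_j)^d\,(2e^{-L_j})^{1/m}\le1/(2m).
\label{scales}
\end{equation}
Then choose $t_j>t_{j-1}$ so that a site is $(t_{j-1},t_j,L_j)$-stalled with
probability at most $e^{-L_j}$. Call $z$ {\em $j$-bad} if it is
$(t_{j-1},L_j)$-exposed or $(t_{j-1},t_j,L_j)$-stalled. This event is determined
by the points over $B(z;L_j)$, and has probability $p_j\le2e^{-L_j}$. Call $z$
{\em bad} if it is $j$-bad for some $j$. Put $T=t_m$ and $L_*=\max_jL_j$.

\begin{lemm}
\label{lemjam}
Suppose $z$ is not bad and $S\supset B(z;r)$. Then the $S$-process rejects every
arrival over $z$ after time $T$. For RSA this holds for every $S$.
\end{lemm}
{\em Proof.} Suppose an arrival at $x\in Q_z$ is accepted after time $T$, and
fix $j\le m$. The packing which accepts $x$ contains $\xi^S_{t_{j-1}}$. By
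(R3), the set $H=H(y,S,t_{j-1})$ has positive volume for some
$y\in B(z;r)\subset S$. For RSA we may take $y=z$, because the set of accepted
points is open, and $z\in S$ because the $S$-process has an arrival over $z$.

Since $z$ is not $j$-bad, (\ref{Hloc}) applies and $\Po$ has a point $(x',t')$
in $H\times(t_{j-1},t_j]$. This point lies over $S$. If no ball is adsorbed in
$D(x';r)$ during $(t_{j-1},t')$, then $(x',t')$ is itself accepted, by (R1). In
either case a ball is adsorbed in $D(x';r)\subset\tB(z;2r)$ during
$(t_{j-1},t_j]$. This holds for each of the $M+1$ values of $j$, contradicting
the definition of $M$. \qed

A {\em chain} is a sequence of sites in which consecutive terms are within
distance $2r$.

\begin{lemm}
\label{lemchain}
The probability that some chain of bad sites leads from $z$ to a site outside
$B(z;b)$ is at most $2^{-k}$, where $k=\lfloor b/(3L_*)\rfloor$.
\end{lemm}
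{\em Proof.} Given such a chain, set $z_1=z$. Having found $z_i$, give it a
label $j_i$ for which it is $j_i$-bad. Let $z_{i+1}$ be the term following the
last visit of the chain to $B(z_i;2L_{j_i})$, if there is one. Then $z_{i+1}$ is
within $2L_{j_i}+2r\le3L_*$ of $z_i$, so the procedure yields at least $k$
sites. Given $(z_i,j_i)$ there are at most $(5L_{j_i})^d$ possibilities for
$z_{i+1}$, and none of the later sites lies in $B(z_i;2L_{j_i})$.

Fix a sequence $(z_i,j_i)_{i\le k}$ with these geometric properties. Let $E_j$
be the event that all its sites labelled $j$ are $j$-bad. The boxes of radius
$L_j$ about these sites are disjoint, so $P[E_j]=p_j^{k_j}$, where $k_j$ is
their number. Hence
$$
P\Big[\bigcap_jE_j\Big]\le\min_jP[E_j]\le\prod_jP[E_j]^{1/m}
=\prod_{i=1}^kp_{j_i}^{1/m}.
$$
The sum over all sequences is at most $(\sum_j(5L_j)^dp_j^{1/m})^k$, which is
at most $2^{-k}$ by (\ref{scales}). \qed

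Let $L\ge3L_*$ be an integer and put $b=\lfloor L/3\rfloor$. Call $z$
{\em $L$-settled} if no chain of bad sites in $B(z;2b)$ leads from $z$ to a site
outside $B(z;b)$, and no site of $B(z;2b)$ is $(T,b)$-exposed. This event is
determined by the points over $B(z;L)$.

\begin{lemm}
\label{lemstab}
A site fails to be $L$-settled with probability at most $Ce^{-cL}$. If $z$ is
$L$-settled and $S\supset B(z;L)$, then all points over $z$ have the same fates
in the $S$-process and the $(S\cap B(z;L))$-process. For RSA this holds for
every $S$.
\end{lemm}
{\em Proof.} The bound follows from Lemma \ref{lemchain} and (\ref{exposed}).

Suppose $z$ is $L$-settled, and let $y\in B(z;2b)$ be a site which is not bad.
The two processes agree over $y$ up to time $T$, because $y$ is not
$(T,b)$-exposed and $B(y;b)\subset B(z;L)$. After time $T$, both reject all
arrivals over $y$, by Lemma \ref{lemjam}.

It remains to consider bad $z$. The sites joined to $z$ by chains of bad sites
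form a set $E\subset B(z;b)$. Each parent of a point over $E$ lies over $E$ or
over a site $y$ of the kind just treated. Taking the points over $E$ in order of
arrival, we see by induction that their fates agree. \qed

The same construction defines the process on the torus. If $\ell(A)\ge8L$, the
$B(z;L)$-process on the torus is a copy of the Euclidean one, and the events
above, which involve only points over $B(z;L)$, make sense there. The proofs of
Lemmas \ref{lemjam} and \ref{lemstab} then apply word for word, with $S$ the
whole torus.

\section{Proof of analyticity}

Let $V$ be the discrete torus in case (T), and $\Z^d$ otherwise. Let $q$ be the
probability that a site is not $L$-settled. By Lemma \ref{lemstab} we can fix
$L$, and then $\eps_0>0$, so that
\begin{equation}
(17L)^{2d}\,e^{2\cdot9^d}\,(1+\eps_0)^{(5L)^d}\,(\eps_0+q)\le1/2 .
\label{peierls}
\end{equation}
From now on `settled' means $L$-settled. Put $\ell_0=8L$ and $\alpha=L^{-d}$.

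Let $\CC_z$ be the set of sites reached from $z$ by a chain whose terms, except
possibly the last, are all unsettled. Thus $z\in\CC_z$, and $\CC_z=\{z\}$ if $z$
is settled. Since $(5L)^dq\le1/2$, the proof of Lemma \ref{lemchain}, with a
single label, shows that $\CC_z$ is almost surely finite. Define
$$
\Delta_z=\bigcup_{y\in\CC_z}B(y;L),\qquad \Delta_X=\bigcup_{z\in X}\Delta_z .
$$
Call a non-empty finite set $X\subset V$ {\em linked} if the intersection graph
of the sets $\Delta_z$, $z\in X$, is connected. In that case $\Delta_X$ is
connected in the nearest-neighbour sense.

\begin{lemm}
\label{lemsum}
For $x\in V$ and $0\le\eps\le\eps_0$,
$$
\E\sum_{X\ {\rm linked}:\ x\in\Delta_X}\eps^{|X|}e^{2\alpha|\Delta_X|}
\le(9L)^d\,\eps/\eps_0 .
$$
\end{lemm}
{\em Proof.} As $|X|\ge1$, it is enough to treat $\eps=\eps_0$. Call a set of
sites $b$-connected if it is connected when sites within distance $b$ are
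regarded as adjacent.

Given a linked set $X$, let $U_z$ consist of $z$ and the unsettled sites of
$\CC_z$, and let $U=\bigcup_{z\in X}U_z$. Each $U_z$ is $2r$-connected, and each
site of $\Delta_z$ is within $2L$ of $U_z$. So $U$ is $4L$-connected. Let
$\Gamma$ be a maximal subset of $U$ with mutual distances greater than $2L$,
and put $k=|\Gamma|$. Then $\Gamma$ is $8L$-connected, each site of $X$ is
within $2L$ of $\Gamma$, and each site of $\Delta_X$ is within $4L$ of $\Gamma$.
In particular $\alpha|\Delta_X|\le9^dk$. All sites of $\Gamma\setminus X$ are
unsettled.

For deterministic $\Gamma$ and $X$, this last event has probability
$q^{|\Gamma\setminus X|}$, since the boxes $B(y;L)$, $y\in\Gamma$, are disjoint.
Summing over all $X$ within $2L$ of $\Gamma$ gives
$$
\sum_X\eps_0^{|X|}q^{|\Gamma\setminus X|}
\le(\eps_0+q)^k(1+\eps_0)^{(5L)^dk}.
$$
An $8L$-connected set of $k$ sites is the range of a walk of $2(k-1)$ steps,
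each of length at most $8L$, from any one of its sites. So at most
$(9L)^d(17L)^{2dk}$ such sets come within $4L$ of $x$. By (\ref{peierls}), the
expectation is at most $(9L)^d\sum_{k\ge1}2^{-k}$. \qed

{\em Proof of Theorem \ref{th1}.} Write $N=\sum_{z\in V}Y_z$, where $Y_z$ is
the number of balls counted in $N$ which arrived over $z$. Then $0\le Y_z\le M$,
and $Y_z=0$ unless $z$ is within $r$ of $A$. Put $F_z=e^{\theta Y_z}-1$, and for
non-empty finite $\gamma\subset V$ define
$$
W(\gamma)=\sum_{X\ {\rm linked}:\ \Delta_X=\gamma}\ \prod_{z\in X}F_z,
\qquad w(\gamma)=\E W(\gamma).
$$
Each $w(\gamma)$ is an entire function of $\theta$ which vanishes at $\theta=0$.

We claim that $W(\gamma)$ is determined by the points over $\gamma$. For a fixed
finite set $E$, the event $\{\CC_z=E\}$ depends only on which sites of $E$ are
settled. On this event, Lemma \ref{lemstab} gives the fates over each settled
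site $y\in E$ in terms of the points over $B(y;L)$. The parents of points over
unsettled sites of $E$ all lie over $E$, so the remaining fates follow by
recursion. Thus both the event and the value of $Y_z$ on it are determined by
the points over $\bigcup_{y\in E}B(y;L)$. Summing over $X\subset\gamma$ and the
possible values of $(\CC_z)_{z\in X}$ proves the claim.

Every finite set $X$ splits uniquely into linked sets $X_i$ for which the sets
$\Delta_{X_i}$ are pairwise disjoint. Therefore
$$
e^{\theta N}=\sum_{X\subset V}\prod_{z\in X}F_z
=\sum_{\{\gamma_1,\ldots,\gamma_k\}\ {\rm disjoint}}
W(\gamma_1)\cdots W(\gamma_k).
$$
The sum of the absolute values of the terms is at most $\prod_z(1+|F_z|)$, which
is bounded for fixed $A$ and $\theta$. The factors in each term are independent,
by the claim. Taking expectations, we obtain
\begin{equation}
\E e^{\theta N}=\lim_{U\uparrow V}\Xi(U).
\label{polymer}
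\end{equation}

Choose $\delta>0$ with $(9L)^d(e^{M\delta}-1)/\eps_0\le\alpha$. For
$|\theta|<\delta$ we have $|F_z|\le e^{M\delta}-1$, so Lemma \ref{lemsum} gives
(\ref{KP}). Also $w(\gamma)=0$ if $\gamma\cap A=\emptyset$, since
$B(z;r)\subset\Delta_z$. So $\varphi(U)=0$ unless $U$ is connected and meets
$A$. By Lemma \ref{lemKP} and (\ref{polymer}),
$$
\E e^{\theta N}=e^{n\Lambda_A(\theta)},\qquad
\Lambda_A(\theta):=n^{-1}\sum_U\varphi(U).
$$
The series converges uniformly by (\ref{KP2}), so $\Lambda_A$ is analytic, with
$\Lambda_A(0)=0$ and $|\Lambda_A|\le\alpha$.

Now define weights $w^*$ on $\Z^d$ in the same way, with $Y_z$ replaced by the
number of all accepted arrivals over $z$ in the $\Z^d$-process. These weights
are translation invariant and also satisfy (\ref{KP}). Let $\varphi^*$ be the
corresponding function from Lemma \ref{lemKP}, and set
$$
\Lambda(\theta)=\sum_{U\ni\0}\varphi^*(U)/|U| .
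$$
This function is analytic and bounded by $\alpha$ for $|\theta|<\delta$.

In case (T), translation invariance gives
$\Lambda_A=\sum_{U\ni\0}\varphi(U)/|U|$. A connected set $U\ni\0$ with
$|U|\le\ell(A)/4$ lies in $B(\0;\ell(A)/4)$. For subsets $\gamma$ of this box,
the local description of $W(\gamma)$ given above is the same on the torus as in
$\Z^d$, so $\varphi(U)=\varphi^*(U)$. Applying (\ref{KP2}) to the larger sets
yields
$$
|\Lambda_A-\Lambda|\le2\alpha e^{-\alpha\ell(A)/4}.
$$

In cases (W) and (F), the local description shows that $w(\gamma)=w^*(\gamma)$
for $\gamma\subset A$. Hence $\varphi(U)=\varphi^*(U)$ for $U\subset A$. Also
$n\Lambda=\sum_U\varphi^*(U)|U\cap A|/|U|$. A connected set which meets both $A$
and its complement must meet $\partial A$, so
$$
n|\Lambda_A-\Lambda|\le\sum_{U:\,U\cap\partial A\ne\emptyset}
\big(|\varphi(U)|+|\varphi^*(U)|\big)\le2\alpha|\partial A| .
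$$
This proves (\ref{main}), with $c_1=\alpha/4$. Finally, Lemma \ref{lembin}
below gives $\E N\ge cn$ and $\Var N\ge\E\Var(N|\F)\ge cn$ when $\beta(A)$ is
small. By (\ref{cumul}), $\mu>0$ and $\sigma^2>0$. \qed

The next lemma refines the shielding arguments used to prove positivity of the
variance in \cite{Pbd,SPY}. Here each shielded region contributes one of two
{\em consecutive} integers.

\begin{lemm}
\label{lembin}
There are constants $p,p'\in(0,1)$ and $c>0$ such that the following holds when
$\beta(A)$ is small enough. There is a $\sigma$-field $\F$, and there are
$\F$-measurable non-negative integer variables $N'$ and $\nu$, such that given
$\F$ the law of $N-N'$ is ${\rm Bin}(\nu,p)$. Moreover $\nu$ has the law
${\rm Bin}(n',p')$ for some $n'\ge cn$.
\end{lemm}
{\em Proof.} Rescaling Lemma \ref{lemswitch}, we obtain sets $P_0,P_1$ which
strictly jam $D(\0;5r)$ and coincide outside a ball $O\subset D(\0;2r)$. Choose
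$\eps>0$ so that, for $j=0,1$, the balls $D(x;\eps)$, $x\in P_j$, avoid the
boundary of $O$, and any choice of one point from each of them strictly jams
$D(\0;5r)$. Choose an integer $b$ so that all these balls are at distance more
than $2r$ from the complement of $\tB(\0;b)$.

For small $\beta(A)$, the set $A$ contains $n'\ge cn$ disjoint boxes
$B(z_i;b)$. This is clear in case (T). In the other cases, at most
$(2b+1)^d|\partial A|$ sites $z\in A$ have $B(z;b)\not\subset A$, and we select
greedily from the rest.

Say that box $i$ has {\em type} $j$ if the arrivals in $\tB(z_i;b)$ up to time
$1$ consist of exactly one in each ball $D(z_i+x;\eps)$, $x\in P_j$, and no
others. Each of the two types has a fixed positive probability. Let $I$ be the
set of boxes which have a type, and let $\nu=|I|$. For $i\in I$, call
$(z_i+O)\times[0,1]$ a {\em core}. Let $\F$ be generated by $I$ and by the
points of $\Po$ outside the cores. The two types impose the same condition
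outside the core. So given $\F$, the types of the boxes in $I$ are independent,
each equal to $1$ with a fixed probability $p\in(0,1)$.

Consider a box $i\in I$. Up to time $1$, balls arriving outside the box land at
distance more than $r$ from those arriving inside, and are not affected by them.
By (R2), the balls arriving inside are adsorbed where they arrive. They leave no
point of $D(z_i;5r)$ available. By (R1), every later arrival in $D(z_i;4r)$ is
rejected, and the rule for an arrival outside $D(z_i;4r)$ does not involve the
balls in $z_i+O$. Hence the fates of all points outside the cores are
$\F$-measurable. Every point in a core is counted in $N$, and a core of type $1$
contains exactly one more point than a core of type $0$. So $N$ is an
$\F$-measurable variable plus the number of boxes of type $1$. \qed

\section{Proof of local limit theorems}

We first check the remaining hypothesis of Lemma \ref{lemsaddle}.

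\begin{lemm}
\label{lemaper}
There are $\delta_1,c>0$ such that {\rm (\ref{aper})} holds with $Y=N$ for all
$\theta\in[-\delta_1,\delta_1]$, provided $\beta(A)$ is small enough.
\end{lemm}
{\em Proof.} For real $|\theta|\le1$ and $|u|\le\pi$,
\begin{eqnarray*}
|1-p+pe^{\theta+iu}|^2&=&(1-p+pe^\theta)^2-2p(1-p)e^\theta(1-\cos u)\\
&\le&(1-p+pe^\theta)^2e^{-2cu^2}.
\end{eqnarray*}
Conditioning on $\F$ in Lemma \ref{lembin}, we get
$|\E e^{(\theta+iu)N}|\le\E[e^{\theta N}e^{-c\nu u^2}]$. By Chernoff's bound
there is $c_2>0$ with $P[\nu<c_2n]\le e^{-c_2n}$. Since $0\le N\le Mn$,
$$
\frac{|\E e^{(\theta+iu)N}|}{\E e^{\theta N}}
\le e^{-cc_2nu^2}+e^{2M|\theta|n-c_2n}.
$$
Take $\delta_1\le\min(1,c_2/(4M))$, and use $u^2\le\pi^2$ in the last term.
\qed

{\em Proof of Theorem \ref{th2}.} The functions $\Lambda_A$ and $\Lambda$ are
real on the real axis. Reduce $\delta_1$ so that $\delta_1\le\delta/2$ and
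$\Lambda''\ge\sigma^2/2$ on $[-\delta_1,\delta_1]$, and put
$a=\sigma^2\delta_1/4$. By (\ref{main}) and Cauchy's inequalities,
$\Lambda_A-\Lambda$ and its first three derivatives are $O(\beta(A))$ on this
interval. So if $\beta_0$ is small, then $\Lambda_A''\ge\sigma^2/4$ there, and
the images of the interval under $\Lambda'$ and $\Lambda_A'$ both contain
$[\mu-a,\mu+a]$. A small $\beta_0$ also forces $n$ to be large, and
$\ell(A)\ge\ell_0$ in case (T).

For $|x-\mu|\le a$, define $\theta,\theta_A\in[-\delta_1,\delta_1]$ by
$\Lambda'(\theta)=\Lambda_A'(\theta_A)=x$, and put
$J_A(x)=\theta_Ax-\Lambda_A(\theta_A)$. With $x=k/n$, Lemmas \ref{lemsaddle}
and \ref{lemaper} give
\begin{equation}
P[N=k]=\frac{e^{-nJ_A(x)}}{\sqrt{2\pi n\Lambda_A''(\theta_A)}}
\,\big(1+O(n^{-1})\big).
\label{finite}
\end{equation}
Now $J_A(x)$ and $J(x)$ are the maxima over $|t|\le\delta_1$ of
$tx-\Lambda_A(t)$ and $tx-\Lambda(t)$, so they differ by $O(\beta(A))$. Also
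$\theta_A-\theta=O(\beta(A))$, and hence
$$
\Lambda_A''(\theta_A)=\Lambda''(\theta)+O(\beta(A))=1/J''(x)+O(\beta(A)).
$$
Substituting in (\ref{finite}) completes the proof. \qed

{\em Proof of Theorem \ref{th3}.} Put $x_0=\E N/n=\Lambda_A'(0)$. We may assume
that $|x_0-\mu|\le a/2$. The variance $s^2=n\Lambda_A''(0)$ lies between $cn$
and $Cn$. We have $J_A(x_0)=J_A'(x_0)=0$ and $J_A''(x_0)=n/s^2$, and $J_A'''$ is
uniformly bounded on $[\mu-a,\mu+a]$. Since $k/n-x_0=y_ks/n$, Taylor's theorem
gives
$$
nJ_A(k/n)=\frac{y_k^2}{2}+O\Big(\frac{|y_k|^3}{\sqrt n}\Big),\qquad
\log\frac{n\Lambda_A''(\theta_A)}{s^2}=O\Big(\frac{|y_k|}{\sqrt n}\Big).
$$
Together with (\ref{finite}), this proves (\ref{llt}).

Write $g_k=(2\pi s^2)^{-1/2}e^{-y_k^2/2}$. For large $n$, (\ref{llt}) applies
whenever $|y_k|\le n^{1/6}$, and $R'$ is bounded in that range. Therefore
\begin{equation}
\sum_{|y_k|\le n^{1/6}}|P[N=k]-g_k|
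\le\frac{C}{\sqrt n}\sum_kg_k(1+|y_k|^3)=O(n^{-1/2}).
\label{central}
\end{equation}
The normal density is unimodal, so comparison of a sum with an integral gives
\begin{equation}
\sum_{k:\,y_k\le t}g_k=\Phi(t)+O(1/s),\quad\mbox{uniformly in }t.
\label{riemann}
\end{equation}
In particular $\sum_kg_k=1+O(n^{-1/2})$, and the terms with $|y_k|>n^{1/6}$
contribute $O(n^{-1/2})$. By (\ref{central}), the corresponding values of $N$
also have total probability $O(n^{-1/2})$. This proves (\ref{tv}).

The upper bound in (\ref{be}) follows from (\ref{tv}) and (\ref{riemann}). For
the lower bound, (\ref{llt}) shows that the distribution function of $N$ jumps
by at least $cn^{-1/2}$ at an integer nearest to $\E N$, whereas $\Phi$ is
continuous. \qed

\begin{thebibliography}{99}

\bibitem{BESY} Yu. Baryshnikov, P. Eichelsbacher, T. Schreiber and J. E. Yukich
(2008). Moderate deviations for some point measures in geometric probability.
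{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 44}, 422--446.

\bibitem{Br} H. Brezis (1973). {\em Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}. North-Holland,
Amsterdam.

\bibitem{CS} N. R. Chaganty and J. Sethuraman (1993). Strong large deviation
and local limit theorems. {\em Ann. Probab.} {\bf 21}, 1671--1690.

\bibitem{DL} L. D'Alimonte and P. Lammers (2026). Free energy analyticity of
the disordered XY model and Debye screening in the 2D Coulomb gas.
arXiv:2603.28734.

\bibitem{DG} M. Duerinckx and A. Gloria (2017). Multiscale second-order
Poincar\'e inequalities in probability. arXiv:1711.03158.

\bibitem{ERS} P. Eichelsbacher, M. Rai\v{c} and T. Schreiber (2015). Moderate
deviations for stabilizing functionals in geometric probability.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 51}, 89--128.

\bibitem{E} J. W. Evans (1993). Random and cooperative sequential adsorption.
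{\em Rev. Mod. Phys.} {\bf 65}, 1281--1329.

\bibitem{GJ} J. Giesen and M. John (2008). The flow complex: a data structure
for geometric modeling. {\em Comput. Geom.} {\bf 39}, 178--190.

\bibitem{JM} R. Jullien and P. Meakin (1992). Random sequential adsorption with
restructuring in two dimensions. {\em J. Phys. A} {\bf 25}, L189--L194.

\bibitem{KP} R. Koteck\'y and D. Preiss (1986). Cluster expansion for abstract
polymer models. {\em Comm. Math. Phys.} {\bf 103}, 491--498.

\bibitem{Kr} P. L. Krapivsky (2020). Large deviations in one-dimensional random
sequential adsorption. {\em Phys. Rev. E} {\bf 102}, 062108.

\bibitem{Li} A. Lieutier (2004). Any open bounded subset of $\R^n$ has the same
homotopy type as its medial axis. {\em Computer-Aided Design} {\bf 36},
1029--1046.

\bibitem{Ott} S. Ott (2020). Weak mixing and analyticity of the pressure in the
Ising model. {\em Comm. Math. Phys.} {\bf 377}, 675--696.

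\bibitem{Plln} M. D. Penrose (2001). Random parking, sequential adsorption, and
the jamming limit. {\em Comm. Math. Phys.} {\bf 218}, 153--176.

\bibitem{Pbd} M. D. Penrose (2001). Limit theorems for monolayer ballistic
deposition in the continuum. {\em J. Statist. Phys.} {\bf 105}, 561--583.

\bibitem{Psurv} M. D. Penrose (2008). Existence and spatial limit theorems for
lattice and continuum particle systems. {\em Probab. Surveys} {\bf 5}, 1--36.

\bibitem{PP} M. D. Penrose and Y. Peres (2011). Local central limit theorems in
stochastic geometry. {\em Electron. J. Probab.} {\bf 16}, 2509--2544.

\bibitem{PY} M. D. Penrose and J. E. Yukich (2002). Limit theory for random
sequential packing and deposition. {\em Ann. Appl. Probab.} {\bf 12}, 272--301.

\bibitem{SPY} T. Schreiber, M. D. Penrose and J. E. Yukich (2007). Gaussian
limits for multidimensional random sequential packing at saturation.
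{\em Comm. Math. Phys.} {\bf 272}, 167--183.

\bibitem{SY} T. Schreiber and J. E. Yukich (2005). Large deviations for
functionals of spatial point processes with applications to random packing and
spatial graphs. {\em Stochastic Process. Appl.} {\bf 115}, 1332--1356.

\bibitem{Talbot} J. Talbot, G. Tarjus, P. R. Van Tassel and P. Viot (2000).
From car parking to protein adsorption: an overview of sequential adsorption
processes. {\em Colloids and Surfaces A} {\bf 165}, 287--324.

\bibitem{TY} T. Trauthwein and J. E. Yukich (2026). Second-order Poincar\'e
inequalities and localization on the Poisson space. arXiv:2605.23292.

\end{thebibliography}

\end{document}
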